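\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{{\tau_{\eps}}}
\newcommand{\fte}[1][]{\F_{#1}^{\te}}
\newcommand{\ftm}[1][]{\F_{#1}^{\tau^{-1}}}
\newcommand{\tribu}{\boldsymbol{\Sigma}}

\title[Filtrations from an additive automaton]{Static and Dynamical
Classification of the Filtrations of an Additive Cellular Automaton:
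Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short elementary proofs of the theorems of Lanthier and de la Rue on
the backward filtrations of an additive cellular automaton and of its random
perturbation. For the deterministic automaton, an orthogonality computation
shows that the filtration, although of product type, is not dynamically
standard. For the perturbed automaton, we write down independent
shift-equivariant processes which generate the filtration. This one
construction replaces both their coupling proof of standardness and their
percolation proof of dynamical standardness. It works for arbitrarily small
noise, and answers their two questions about this example.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with filtrations $\F=(\F_n)_{n\le0}$ indexed by the
non-positive integers. Probability spaces are Polish, and sigma-algebras are
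taken modulo null sets. We write $\tribu(\cdot)$ for the sigma-algebra
generated by a family of random variables, and we say that $(X_n)_{n\le0}$
\emph{generates} $\F$ if $\F_n=\tribu(X_m:m\le n)$ for all $n\le 0$.

Vershik's theory~\cite{Vershik} (see also~\cite{ES,Laurent}) asks when a
filtration is generated by independent random variables, or can at least be
immersed in a filtration so generated. Lanthier and de la Rue~\cite{LR} call
this the \emph{static} classification. They introduced a \emph{dynamical}
classification, in which all the sigma-algebras involved must be invariant
under a measure-preserving transformation. Their main results concern two
examples, and show that the two classifications differ. Our purpose is to prove
these results by simpler means.

\subsection{The two filtrations}

Let $(\AA,+)$ be a finite Abelian group of order $q\ge2$, and let $\mu$ be the
Haar probability measure of $\AA^\ZZ$. The shift is given by
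$\sigma x(i):=x(i+1)$, and $x[j,k]$ stands for $(x(i):j\le i\le k)$. For
$a\in\AA$ and $C\subset\ZZ$, the configuration equal to $a$ on $C$ and to $0$
elsewhere is denoted by $a\one_C$.

\subsubsection{The deterministic automaton and the filtration $\ftm$}

The automaton is $\tau:=\Id+\sigma$. It is a continuous surjective endomorphism
of $\AA^\ZZ$, so it preserves $\mu$. On $(\AA^\ZZ,\mu)$, let $X_0$ be the
identity map and $X_n:=\tau^{|n|}X_0$ for $n\le0$. This process generates the
filtration $\ftm$, and $\ftm[n]=\tribu(X_n)$. In everything that concerns
$\ftm$, we allow $\AA$ to be any non-trivial compact metrizable Abelian group.

\subsubsection{The probabilistic automaton and the filtration $\fte$}

Fix $0<\eps<1$. Let $\rho$ be the probability measure on $\AA$ with
$\rho(0)=1-\eps$ and $\rho(a)=\eps/(q-1)$ for $a\ne0$. The probabilistic
automaton $\te$ is the transition kernel of the Markov chain
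\[
 X_n=\tau X_{n-1}+\xi_n,
\]
where the error $\xi_n$ has law $\rho^{\otimes\ZZ}$ and is independent of
$(X_m)_{m<n}$. This kernel preserves $\mu$. We realize the stationary chain with
marginal $\mu$ on $(\AA^\ZZ)^\ZZ$. The map which shifts all the configurations
at once preserves its law, and is still denoted by $\sigma$. The filtration
generated by $(X_n)_{n\le0}$ is $\fte$.

\subsection{Earlier work and content of the paper}

With the vocabulary recalled in Sections~\ref{sec:static}
and~\ref{sec:factor}, the classification obtained in~\cite{LR} is the
following.
\begin{itemize}
\item[(I)] The filtration $\ftm$ is of product type, but $(\ftm,\sigma)$ is not
dynamically standard \cite[Theorems~2.5 and~3.11, Section~3.2.1]{LR}.
\item[(II)] For $0<\eps<1-1/q$, the filtration $\fte$ is I-cosy, standard and
of product type \cite[Theorem~2.13, Corollary~2.14]{LR}.
\item[(III)] For some $\eps_0<1-1/q$ and all $\eps_0<\eps\le1-1/q$,
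$(\fte,\sigma)$ is dynamically standard \cite[Theorem~3.17]{LR}.
\end{itemize}

In~\cite{LR}, the negative part of (I) goes through a dynamical cosiness
criterion. This is combined with entropy when $\AA$ is finite, and with
relatively independent joinings and Furstenberg's disjointness theorem in
general. Benzoni~\cite{Benzoni} later isolated the relevant property, which he
calls \emph{confinement}, and obtained it for all weakly mixing compact
extensions. We check this property by a single second moment computation
(Lemma~\ref{lemma:indep}), and we need neither cosiness, entropy nor
disjointness.

The proof of (II) in~\cite{LR} builds a coupling and then appeals to two
substantial theorems of Vershik's theory: I-cosiness implies standardness, and
a standard homogeneous filtration is of product type. The proof of (III) is a
separate one. It uses the ergodicity of $\te$, an envelope automaton
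(see~\cite{MST}) and subcritical oriented percolation. We use none of these
tools. Instead we recode the errors $\xi_n$ by the explicit
formula~\eqref{eq:eta}, and we check that the recoded errors generate $\fte$.
This gives (II) and (III) together, in a stronger form:
\emph{$(\fte,\sigma)$ is dynamically of product type for every $0<\eps<1$}
(Theorem~\ref{thm:main}). Dynamical standardness for small $\eps$, and
dynamical product type even for large $\eps$, were left open in
\cite[Section~3.3.6]{LR}, and we know of no earlier answer.

Several ingredients of the construction are borrowed. The idea of following the
noiseless forecast of the final configuration, and of waiting for an error
which allows one to correct it, comes from the proof of (II) in~\cite{LR}.
Gluing changes of innovations along consecutive time intervals is the usual way
of proving standardness criteria~\cite{Vershik,ES,Laurent}. The sparse rows of
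Pascal's triangle are a classical tool for additive automata (see
\textit{e.g.}~\cite{Lind}), and the use of equiprobable rearrangements of a word
goes back to von Neumann~\cite{vN}. What we add is a way to make corrections at
most sites simultaneously, by sending all their side effects into a random set
of small density.

\section{Static classification}

\subsection{Vocabulary}
\label{sec:static}

Two filtrations are \emph{isomorphic} if they are generated by processes with
the same law. A filtration $\F$ is \emph{immersed} in $\G$ if
$\F_n\subset\G_n$ for $n\le0$ and if, for $n<0$, $\F_{n+1}$ and $\G_n$ are
conditionally independent given $\F_n$.

\begin{definition}
A filtration is \emph{of product type} if some sequence of independent random
variables generates it. It is \emph{standard} if it has an isomorphic copy
which is immersed in a filtration of product type.
\end{definition}

Product type obviously implies standardness. It also implies
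\emph{I-cosiness}, which we mention only because it appears in (II). This
property asks that, for any $\F_0$-measurable $Y$, there be two copies of $\F$,
immersed in their join and independent up to some time, in which the two copies
of $Y$ are as close in probability as we wish. To obtain them, take two copies
of the independent generating sequence which are independent up to a remote
time and equal afterwards, and approximate $Y$ by a function of finitely many
terms.

\subsection{The filtration $\ftm$}

The following half of (I) is easy. We include it for completeness, with
essentially the generating sequence of~\cite{LR}.

\begin{theo}
\label{thm:ftm}
For every non-trivial compact metrizable Abelian group $\AA$, the filtration
$\ftm$ is of product type.
\end{theo}

\begin{proof}
For each $i$, the map $x\mapsto(\tau x,x(i))$ is an isomorphism of compact
groups from $\AA^\ZZ$ onto $\AA^\ZZ\times\AA$, so it carries Haar measure to
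Haar measure. Hence $X_n(i)$ is independent of $\ftm[n-1]$, and the variables
$X_n(i_n)$, where $i_n:=\lfloor n/2\rfloor$, are independent.

The block $X_n[j,k+1]$ is determined by $X_{n-1}[j,k]$ and any one of its own
entries. By induction on $n\ge m$, the variables $X_m(i_m),\ldots,X_n(i_n)$
therefore determine $X_n[i_m,i_m+n-m]$. As $m\to-\infty$ these intervals
exhaust $\ZZ$, so $(X_n(i_n))_{n\le0}$ generates $\ftm$.
\end{proof}

The filtration $\fte$ needs no separate static treatment, since (II) is
contained in Theorem~\ref{thm:main} below.

\section{Dynamical classification}

\subsection{Factor filtrations}
\label{sec:factor}

Let $T$ be an invertible measure-preserving transformation of $(\Omega,\PP)$. A
\emph{$T$-process} is a sequence $Y=(Y(i))_{i\in\ZZ}$ of random variables with
$Y(i)=Y(0)\circ T^i$. A \emph{factor sigma-algebra} is a sigma-algebra invariant
under $T$ and $T^{-1}$. If every $\F_n$ is one, $(\F,T)$ is a \emph{factor
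filtration}. Two factor filtrations $(\F,T)$ and $(\F',T')$ are
\emph{dynamically isomorphic} if they are generated by a sequence of
$T$-processes and a sequence of $T'$-processes with the same law. Such an
isomorphism carries $\F_n$-measurable $T$-processes to $\F'_n$-measurable
$T'$-processes, and preserves their joint laws.

\begin{definition}[\cite{LR}]
A factor filtration $(\F,T)$ is \emph{dynamically of product type} if some
sequence of independent $T$-processes generates $\F$. It is \emph{dynamically
standard} if it is dynamically isomorphic to some $(\F',T')$, where $\F'$ is
immersed in a filtration $\G$ such that $(\G,T')$ is dynamically of product
type.
\end{definition}

In both of our examples the $X_n$ are $\sigma$-processes, so $(\ftm,\sigma)$
and $(\fte,\sigma)$ are factor filtrations.

\subsection{The two classifications differ: the factor filtration
$(\ftm,\sigma)$}

\begin{theo}
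\label{thm:nonstandard}
For every non-trivial compact metrizable Abelian group $\AA$, the factor
filtration $(\ftm,\sigma)$ is not dynamically standard.
\end{theo}

The theorem rests on the next lemma. In the language of~\cite{Benzoni}, it
states the known fact that $\tau$ defines a confined extension. We prove it
directly by averaging characters, a familiar device for group
extensions~\cite{Furstenberg}.

\begin{lemma}
\label{lemma:indep}
Let $Y$ be a $T$-process of law $\mu$. If a factor sigma-algebra $\K$ is
independent of $\tau Y$, then it is independent of $Y$.
\end{lemma}

\begin{proof}
Let $B\in\K$ with $\PP(B)>0$, and let $\chi$ be a non-trivial character of
$\AA^\ZZ$. Set $u_k:=(\chi(Y)\one_B)\circ T^{2k}$. For $k>\ell\ge0$,
\[
 u_k\overline{u_\ell}
 =\chi\bigl((\sigma^{2k}-\sigma^{2\ell})Y\bigr)\,
  \one_{T^{-2k}B\cap T^{-2\ell}B}.
\]
Since $1+z$ divides $z^{2k}-z^{2\ell}$ in $\ZZ[z]$, the first factor is a
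function of $\tau Y$, hence is independent of the second. It has mean zero,
being a non-trivial character of $Y$: if $j$ is the largest coordinate on which
$\chi$ depends, it depends on $Y(j+2k)$. So the $u_k$ are orthogonal. They are
bounded by $1$ and have the same mean, whence for all $K\ge1$
\[
 \bigl|\EE[\chi(Y)\one_B]\bigr|^2
 \le\EE\Bigl[\Bigl|\frac1K\sum_{k=1}^{K}u_k\Bigr|^2\Bigr]\le\frac1K .
\]
Thus all non-trivial Fourier coefficients of the law of $Y$ given $B$ vanish,
and this law is $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonstandard}]
Suppose the contrary. Then some system $(\Omega,\PP,T)$ carries independent
$T$-processes $(U_n)_{n\le0}$ and a $T$-process $Y$ of law $\mu$, the copy of
$X_0$, such that $\tau^{|n|}Y$ is $\tribu(U_m:m\le n)$-measurable for every
$n\le0$. For $n<0$, the factor sigma-algebra $\tribu(U_{n+1},\ldots,U_0)$ is
independent of $\tau^{|n|}Y$. By $|n|$ applications of the lemma, it is
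independent of $Y$. Letting $n\to-\infty$, we find that $Y$ is independent of
$\tribu(U_m:m\le0)$, hence of itself. This is absurd, as $\mu$ is not a Dirac
mass.
\end{proof}

\subsection{The factor filtration $(\fte,\sigma)$}

From now on $\AA$ is finite, and $(X_n)$ is the stationary chain of $\te$.

\begin{theo}
\label{thm:main}
For every $0<\eps<1$, the filtration $\fte$ is generated by independent
$\sigma$-processes $(\eta_n)_{n\le0}$, each of law $\rho^{\otimes\ZZ}$. In
particular $(\fte,\sigma)$ is dynamically of product type, and \textup{(II)}
and \textup{(III)} hold.
\end{theo}

We build the $\eta_n$ on one time interval after another, by means of the
following proposition.

\begin{prop}
\label{prop:interval}
For all $t\le0$ and $\delta>0$, there exist $s<t$ and $\sigma$-processes
$\eta_{s+1},\ldots,\eta_t$ such that:
\begin{itemize}
\item[(a)] each $\eta_n$ is $\fte[n]$-measurable, independent of $\fte[n-1]$,
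and of law $\rho^{\otimes\ZZ}$;
\item[(b)] for $s<n\le t$ and $j\in\ZZ$, $X_n(j)$ is a function of
$\eta_{s+1},\ldots,\eta_n$ and of the restriction of $X_{n-1}$ to a finite
deterministic set;
\item[(c)] some function $V$ of $\eta_{s+1},\ldots,\eta_t$ satisfies
$\PP(X_t(0)\ne V)<\delta$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $t_0:=0$. Suppose that the proposition has been applied on the intervals
$(t_k,t_{k-1}],\ldots,(t_1,t_0]$. By repeated use of (b), there is a finite
non-empty set $I_k\subset\ZZ$ such that, for $t_k\le n\le0$,
\begin{equation}
\label{eq:local}
 X_n(0)\text{ is a function of }(\eta_m)_{t_k<m\le n}\text{ and }
 (X_{t_k}(i))_{i\in I_k}.
\end{equation}
We apply the proposition with $t=t_k$ and $\delta=2^{-k}/|I_k|$, and we call
$t_{k+1}$ and $V_k$ the resulting $s$ and $V$.

This defines $\eta_n$ for all $n\le0$. By (a) these processes are independent,
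and $\G_n:=\tribu(\eta_m:m\le n)\subset\fte[n]$. Conversely, fix $n$ and take
$k$ with $t_k\le n$. If we replace each $X_{t_k}(i)$ by $V_k\circ\sigma^i$
in~\eqref{eq:local}, we get a $\G_n$-measurable variable which equals $X_n(0)$
with probability at least $1-2^{-k}$. Letting $k\to\infty$ shows that $X_n(0)$
is $\G_n$-measurable. So is $X_n$, because $\G_n$ is a factor sigma-algebra.
Hence $\fte=\G$.
\end{proof}

It remains to prove the proposition. Here is the idea when $\AA=\ZZ/2\ZZ$. If
$N$ is a power of $2$, then $\tau^N=\Id+\sigma^N$. Suppose that the errors made
at time $t-N$ at the sites $i-N$ and $i$ are different. Exchanging them does not
alter their probability, and its only effect at time $t$ is to flip the sites
$i$ and $i-2N$. So, if we give up the site $i-2N$, we can use this exchange to
cancel the influence of the past on $X_t(i)$. We shall give up a random set $G$
of small density. A typical site $i\notin G$ then has many opportunities,
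because $i-2N\in G$ for many $N$.

\subsubsection{Sparse powers of $\tau$}

Write $\AA=\bigoplus_p\AA_p$, where $p$ runs over the prime divisors of $q$ and
$|\AA_p|$ is a power of $p$. Let $\pi_p:\AA\to\AA_p$ be the projection. We call
\emph{scale} an integer $N\ge q$ which is a power of one of these primes $p$. We
then set $L:=N/|\AA_p|$ and
\[
 C_N:=\{0,-N,\ldots,-(q-1)N\},\qquad D_N:=\{-L,-2L,\ldots,-qN\}.
\]
Note that $|C_N|=q$, $|D_N|\le q^2$ and
$C_N\setminus\{0\}\subset D_N\subset[-qN,-N/q]$.

\begin{lemma}
\label{lemma:sparse}
Let the scale $N$ be a power of $p$, and let $a\in\AA_p$. Then
$\tau^N(a\one_{C_N})$ takes the value $a$ at $0$, and vanishes outside
$\{0\}\cup D_N$.
\end{lemma}

\begin{proof}
By the binomial formula,
\[
 \tau^N(a\one_{C_N})=\sum_{c\in C_N}\sum_{j=0}^N\binom Nj a\,\one_{\{c-j\}}.
\]
If $L$ does not divide $j$, the identity $j\binom Nj=N\binom{N-1}{j-1}$ shows
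that $|\AA_p|$ divides $\binom Nj$, so the term vanishes. For the other terms,
$c-j\in D_N$ unless $c=j=0$.
\end{proof}

\subsubsection{Recoding the errors}

Fix $t$ and $\delta$. Choose $r\ge1$ such that $\gamma:=\rho(0)^r<\delta/2$. Let
$M$ be a large integer, to be chosen at the end, and let $s:=t-M-r$. The sites
which we give up are those of
\[
 G:=\{i\in\ZZ:\ \xi_{s+1}(i)=\cdots=\xi_{s+r}(i)=0\}.
\]
Each site belongs to $G$ with probability $\gamma$, independently of the others.
For $s\le n\le t$, let $W_n:=\tau^{t-n}X_n$ be the noiseless forecast of $X_t$
made at time $n$.

Let $s<n\le t$ and $N:=t-n$. If $N$ is a scale and $N<M$, let $p$ be its prime.
We say that a site $i$ is \emph{active} at time $n$ when
\begin{itemize}
\item[(A1)] $i\notin G$ and $i+D_N\subset G$;
\item[(A2)] $\xi_n$ maps $i+C_N$ bijectively onto $\AA$;
\end{itemize}
and we define
\begin{equation}
\label{eq:eta}
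 \eta_n:=\xi_n+\sum_{i\text{ active}}\pi_p\bigl(W_{n-1}(i)\bigr)\one_{i+C_N}.
\end{equation}
At all other times, no site is active and $\eta_n:=\xi_n$. This applies in
particular to $n\le s+r$, so $G$ is a function of
$\eta_{s+1},\ldots,\eta_{s+r}$. These rules commute with the shift, hence each
$\eta_n$ is a $\sigma$-process.

The sets $i+C_N$, for $i$ satisfying (A1), are pairwise disjoint. Indeed, if
those of $i'<i$ met, we would have $i'\in i+(C_N\setminus\{0\})\subset G$,
contrary to (A1) for $i'$.

\subsubsection{Proof of Proposition~\ref{prop:interval}}

Properties (a) and (b) are clear at the times where we have set $\eta_n:=\xi_n$,
so we check them at the times where~\eqref{eq:eta} is used.

\begin{proof}[Proof of \textup{(a)}]
The measurability is clear. Condition on $\fte[n-1]$. This fixes $G$ and
$W_{n-1}$, while $\xi_n$ keeps its law $\rho^{\otimes\ZZ}$. The map
$\xi_n\mapsto\eta_n$ acts separately on the disjoint sets $i+C_N$ with $i$
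satisfying (A1), and changes nothing elsewhere. On each of these sets it adds a
constant to the bijective words, and fixes the other words. It thus permutes the
bijective words, which all have probability $\prod_{a\in\AA}\rho(a)$. So the
conditional law of $\eta_n$ is $\rho^{\otimes\ZZ}$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
As we have just seen, at a site satisfying (A1), condition (A2) holds for
$\xi_n$ if and only if it holds for $\eta_n$. The set of sites active at time
$n$ is therefore a function of $\eta_{s+1},\ldots,\eta_n$. Now
\begin{equation}
\label{eq:X}
 X_n=\tau X_{n-1}+\eta_n
     -\sum_{i\text{ active}}\pi_p\bigl(W_{n-1}(i)\bigr)\one_{i+C_N},
\end{equation}
with $W_{n-1}=\tau^{N+1}X_{n-1}$. At the site $j$, the right-hand side is a
function of $\eta_{s+1},\ldots,\eta_n$ and $X_{n-1}[j,j+qN+1]$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Apply $\tau^N$ to~\eqref{eq:X}. By Lemma~\ref{lemma:sparse} and (A1), the term
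of an active site $i$ becomes a configuration which equals $\pi_p(W_{n-1}(i))$
at $i$ and vanishes outside $\{i\}\cup G$. So on the event $\{0\notin G\}$ we
have, for all $s<n\le t$,
\[
 W_n(0)=P_n\bigl(W_{n-1}(0)\bigr)+(\tau^{t-n}\eta_n)(0),
\]
where $P_n:=\Id-\pi_p$ if $0$ is active at time $n$, $p$ being the prime of
$t-n$, and $P_n:=\Id$ otherwise. Since $W_t=X_t$, iteration gives on this event
\[
 X_t(0)=P_t\cdots P_{s+1}\bigl(W_s(0)\bigr)+V,\qquad
 V:=\sum_{n=s+1}^tP_t\cdots P_{n+1}\bigl((\tau^{t-n}\eta_n)(0)\bigr).
\]
Like the active sites, $V$ is a function of $\eta_{s+1},\ldots,\eta_t$. The
$P_n$ commute and $\prod_p(\Id-\pi_p)=0$. Hence $X_t(0)=V$ as soon as
$0\notin G$ and, for each prime $p$ dividing $q$, the event
\[
 E_N:=\bigl\{D_N\subset G,\text{ and }\xi_{t-N}\text{ maps }C_N
 \text{ bijectively onto }\AA\bigr\}
\]
occurs for some scale $N<M$ which is a power of $p$.

For $N<M$ we have $\PP(E_N)\ge\kappa:=\gamma^{q^2}\prod_{a\in\AA}\rho(a)>0$, and
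events $E_N$ whose sets $D_N$ are pairwise disjoint are independent. Choose $K$
with $q(1-\kappa)^K<\delta/2$. Since $D_N\subset[-qN,-N/q]$, we can pick, for
each $p$, $K$ scales which are powers of $p$ and whose sets $D_N$ are pairwise
disjoint. Taking $M$ larger than all of them, we get
\[
 \PP\bigl(X_t(0)\ne V\bigr)\le\gamma+q(1-\kappa)^K<\delta.\qedhere
\]
\end{proof}

\begin{remark}
The only property of $\rho$ that we used is that it charges every element of
$\AA$, so Theorem~\ref{thm:main} holds for every such error law.
\end{remark}

\begin{remark}
It is shown in \cite[Section~3.3.6]{LR} that, for small $\eps$, a natural
shift-invariant coupling of two copies of the chain does not bring them
together. This does not conflict with Theorem~\ref{thm:main}. That coupling
maximizes the agreement of the two copies at every step, whereas the
recoding~\eqref{eq:eta} aims only at the last time of each interval.
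\end{remark}

\end{document}
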